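\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\proj}{{\bf P}}
\newcommand{\aff}{{\bf A}}
\newcommand{\cx}{{\bf C}}
\newcommand{\rational}{{\bf Q}}
\newcommand{\real}{{\bf R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Secant Varieties and K-Polystability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14J45, 14N07, 32Q20}

\maketitle

\section{Introduction.}
Let $C \subset \proj^d$ be the rational normal curve of degree $d$ over $\cx$.
For $k \ge 1$, the {\bf secant variety}
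$$\Sigma_{k,d} \subset \proj^d$$
is the closure of the union of the linear spaces spanned by $k$ points of $C$.
It fills $\proj^d$ if $d < 2k$. If $d \ge 2k$, it has dimension $2k-1$, and it is
the locus where the {\bf Hankel matrix}
$$\left(\begin{array}{cccc} z_0 & z_1 & \cdots & z_{d-k} \\
z_1 & z_2 & \cdots & z_{d-k+1} \\
\vdots & \vdots & & \vdots \\
z_k & z_{k+1} & \cdots & z_d \end{array}\right)$$
drops rank. The following is known about its birational geometry:

\begin{theorem}[Ein--Niu--Park \cite{ENP1}]\label{enp}
If $d \ge 2k-1$, then $\Sigma_{k,d}$ is a projectively normal Fano variety
with klt singularities.
\end{theorem}

This raises the problem of deciding whether $\Sigma_{k,d}$ is K-polystable or,
equivalently (see \cite{LXZ}), whether it carries a singular K\"ahler--Einstein metric.
For the cubic threefold $\Sigma_{2,4}$ the answer is yes, by the work of Liu and Xu
\cite{LX}. Kim, Park and Won proposed the study of the pluri-anticanonical
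series of these secant varieties, and they settled the problem in dimension three:

\begin{theorem}[Kim--Park--Won \cite{KPW}]
If $d \ge 3$, then $\Sigma_{2,d}$ is K-polystable.
\end{theorem}

To our knowledge, no case with $k \ge 3$ and $d \ge 2k$ has been decided.
Our main result decides all of them.

\begin{theorem}\label{main1}
For all $k \ge 1$ and $d \ge 2k-1$, the secant variety $\Sigma_{k,d}$ is
K-polystable, and hence K\"ahler--Einstein.
\end{theorem}

For example, the Hankel determinant defines a K-polystable hypersurface of
degree $k+1$ in $\proj^{2k}$ for every $k$.

\medskip

The proof also produces smooth examples. Let $n \ge 3$, let $Y$ be the blow-up
of $\proj^n$ along the rational normal curve, and consider its
{\bf anticanonical model}:
$$M_n := \mbox{Proj}\ \bigoplus_{m \ge 0} H^0(Y,-mK_Y).$$
This is a Fano variety of dimension $n$. If $n \not\equiv 2 \pmod 3$, it is smooth
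of Picard number two, being one of Thaddeus' moduli spaces of stable pairs in
genus zero (\cite{T}, \cite{B2}). If $n \equiv 2 \pmod 3$, it is a small
contraction of such a space.

\begin{theorem}\label{main2}
For all $n \ge 3$, the Fano variety $M_n$ is K-polystable, and hence
K\"ahler--Einstein.
\end{theorem}

The case $n = 3$, the blow-up of a twisted cubic, is in \cite{ACC}.

\bigskip

The group $G = \mbox{SL}_2(\cx)$ acts on all these varieties, and by a theorem of
Zhuang \cite{Zhu} only $G$-invariant divisors over them need to be tested. On a
threefold this is a severe restriction. In high dimension the orbits of $G$ have large
codimension, and there are far too many invariant divisors to list.

We get around this by using the group repeatedly. The center of an invariant
divisor contains $C$, so it is enough to control singularities at a general point of
$C$. After blowing up $C$, this becomes a question on a fiber of the exceptional
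divisor, which is a copy of $\Sigma_{k-1,d-2}$. Only a Borel subgroup of $G$ preserves
the fiber. But the fiber has an action of $G$ of its own, and the linear series induced
on it are contained in, and asymptotically equal to, series that are invariant under
this new action. A connectedness theorem then forces their worst singularities to
contain the new rational normal curve, and the argument starts over:
$$\Sigma_{k,d},\quad \Sigma_{k-1,d-2},\quad \Sigma_{k-2,d-4},\quad \dots,\quad \Sigma_{1,d-2k+2}.$$
Each step requires one numerical inequality. For Theorem~\ref{main1}, these
inequalities just say that the last terms of a decreasing sequence are below average.

\medskip

In \S 2 we describe $\Sigma_{k,d}$ near $C$, together with the linear series of forms
vanishing to a given order along $C$. The recursive structure of secant varieties
is Bertram's Terracini recursiveness \cite{B1}, and the corresponding recursion for
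determinantal linear series is in \cite{B2}, \S 3. Our count of sections is a
variant of the filtration by partitions of Feigin and Stoyanovsky \cite{FS}; see also
Conca \cite{C} for symbolic powers of Hankel ideals. We give direct proofs of the
versions we need.

In \S 3 we prove the two theorems. The adjunction step follows the method of Abban
and Zhuang \cite{AZ}, and the connectedness step adapts Zhuang's argument for the
uniqueness of minimal destabilizing centers \cite{Zhu}. The new point is to alternate
the two, with a new group action at each stage.

\medskip

{\bf Connections and Problems:} Fano varieties of stable pairs also exist in positive
genus, where the threefold case in genus two was studied by Zhao \cite{Zha}.
For moduli of rank two bundles with fixed odd determinant, Cheltsov and Ross \cite{CR}
recently proved K-stability. They also begin by showing that the relevant centers
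contain a distinguished subvariety, in their case a Prym variety.
The Terracini recursion is available in every genus, but the action of $G$ is not,
and we do not know the answer to the following.

\medskip

{\bf Question:} Does Theorem~\ref{main2} hold for linearly normal curves of
positive genus and sufficiently large degree?

\section{Linear Series on Secant Varieties.}
Fix integers $k \ge 1$ and $d \ge 2k-2$, and put
$$X = \Sigma_{k,d}, \qquad e = d-2k+2 \ge 0.$$
If $e \le 1$, then $X = \proj^d$. We allow $e = 0$ so as to include the projective
spaces of even dimension, down to the point $\Sigma_{1,0}$. Let $H$ be the hyperplane
class and $R = \bigoplus R_j$ the homogeneous coordinate ring of $X$.
When $k \ge 2$, a prime will mark objects belonging to
$$X' = \Sigma_{k-1,d-2},$$
which has the same value of $e$.

The affine cone $\widehat X$ is the closure of the image of the map
$z_b = \sum_{l=1}^k c_lx_l^b$, $0 \le b \le d$. We use this map to regard $R$ as a subring:
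$$R \subset \cx[c_1,\dots,c_k,x_1,\dots,x_k].$$
Elements of $R_j$ are homogeneous of degree $j$ in the $c_l$ and symmetric in the
pairs $(c_l,x_l)$. In each of their monomials, the exponent of $x_1$ is at most $d$
times the exponent of $c_1$.

\begin{definition}
The {\bf level} $\lev(f)$ of a nonzero $f \in R_j$ is its degree in $c_1$.
For integers $j,t \ge 0$, let $W(j,t) \subset R_j$ be the subspace consisting of
$0$ and the forms of level at most $t$.
\end{definition}

By symmetry, $j/k \le \lev(f) \le j$.

\begin{definition}
A {\bf shape} is a sequence $\mu = (\mu_1 \ge \dots \ge \mu_k \ge 0)$. We write
$|\mu| = \sum \mu_i$, $q_i = \mu_i - \mu_{i+1}$ (with $\mu_{k+1} = 0$),
$w_i = d-2i+2$, and
$$n_i(\mu) = w_i\mu_i - 2\sum_{l>i}\mu_l = \sum_{l \ge i} w_lq_l \ge 0,
\qquad N(\mu) = \prod_{i=1}^k (n_i(\mu)+1).$$
Let $\Lambda(j,t)$ be the set of integral shapes with $|\mu| = j$ and $\mu_1 \le t$.
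\end{definition}

Note that $w'_{i-1} = w_i$ and $n'_{i-1}(\mu_2,\dots,\mu_k) = n_i(\mu)$ for $i \ge 2$.

\bigskip

\noindent {\bf Geometry of $X$:}

\medskip

{\it (a) We have $-K_X \sim_\rational aH$, where
$$a = a(k,d) := \left\{\begin{array}{ll} 2k/e & \mbox{if}\ e \ge 1, \\
2k-1 & \mbox{if}\ e = 0.\end{array}\right.$$

(b) Suppose $k \ge 2$, and let $U = X \cap \{z_0 \ne 0\}$. There is an isomorphism
$U \cong \aff^1 \times \widehat{X'}$ which takes $C \cap U$ to $\aff^1 \times \{0\}$.

\medskip

(c) The blow-up $\pi:\widetilde U \rightarrow U$ along $C \cap U$ is normal.
The inverse image of $C \cap U$ is a Cartier divisor $E \cong \aff^1 \times X'$,
and $K_{\widetilde U} = \pi^*K_U + (a'-1)E$.}

\bigskip

{\bf Proof:} Part (a) is clear if $k = 1$ or $e \le 1$. Otherwise we use the
resolution $\beta:B \rightarrow X$ by the bundle of secant planes over
$\mbox{Sym}^kC = \proj^k$. Let $L$ be the pull-back to $B$ of the hyperplane class of
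$\proj^k$. The resolution has a single exceptional divisor $Z$, and
$$Z \sim k\beta^*H - eL, \qquad K_B + Z \sim -2L$$
(\cite{ENP1}, Proposition 3.15 and (5.13); see also \cite{ENP2}, \S 2).
Pushing these relations forward gives (a).

\medskip

For (b), identify $z \in \aff^{d+1}$ with the series $z(u) = \sum z_bu^b$ modulo
$u^{d+1}$. The point with parameters $(c_l,x_l)$ becomes $\sum c_l/(1-x_lu)$.
By partial fractions, $\widehat X$ is the closure of the set of truncations of
rational functions
$$P/Q \quad \mbox{with} \quad \deg P \le k-1,\ \ \deg Q \le k,\ \ Q(0) = 1,$$
and $U = \widehat X \cap \{z_0 = 1\}$ is the closure of the subset where $P(0) = 1$.
The equation
\begin{equation}\label{cf}
\frac 1{z(u)} \equiv 1 - xu - u^2y(u) \pmod{u^{d+1}},
\qquad y(u) = \sum_{b=0}^{d-2} y_bu^b,
\end{equation}
defines an isomorphism $z \mapsto (x,y)$ from $\{z_0 = 1\}$ to
$\aff^1 \times \aff^{d-1}$. If $z = P/Q$ as above with $P(0) = 1$, then $y = P_1/P$, where
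$P_1 = ((1-xu)P-Q)/u^2$ is a polynomial of degree at most $k-2$. Conversely, if
$y = P_1/P$ with $\deg P_1 \le k-2$, $\deg P \le k-1$ and $P(0) = 1$, then
$z = P/((1-xu)P - u^2P_1)$. Taking closures gives
$U \cong \aff^1 \times \widehat{X'}$. The curve is the locus $y = 0$.

\medskip

It follows that $\widetilde U$ is the product of $\aff^1$ with the total space of
$\cO_{X'}(-1)$, and $E$ is the zero section. Now $K_{\widetilde U} + E$ is the
pull-back of $K_{X'}$, and $E$ is linearly equivalent to the pull-back of $-H'$. So
$K_{\widetilde U} + E \sim_\rational a'E$, which gives (c) when $\dim X' > 0$.
If $X'$ is a point, then $\pi$ is an isomorphism and $a' = 1$. \qed

\bigskip

Since $C$ is $G$-invariant, so is the valuation $\ord_E$. Using (b), we expand a
nonzero $f \in R_j$ on $U$ as
$$f/z_0^j = f_i + f_{i+1} + \cdots, \qquad f_l \in \cx[x] \otimes R'_l, \quad f_i \ne 0.$$
Then $i = \ord_E(f)$. We call $f_i$ the {\bf initial form} of $f$.

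\bigskip

\noindent {\bf Initial Forms:} {\it Suppose $k \ge 2$, and let $f \in R_j$ have level $s$.

\medskip

(d) We have $\ord_E(f) = j-s$.

\medskip

(e) The initial form of $f$ can be written as
$$\sum_{b=0}^{ds-2(j-s)} x^bg_b \quad \mbox{with} \quad g_b \in W'(j-s,s).$$}

{\bf Proof:} Let $i = \ord_E(f)$, and write $f_i = \sum_{b=0}^{\nu} x^bg_b$ with
$g_b \in R'_i$ and $g_\nu \ne 0$. We regard the $g_b$ as polynomials in
$c_2,\dots,c_k,x_2,\dots,x_k$.

Put $c_1 = 1$ and expand in powers of $c_2,\dots,c_k$. Then $z_0 = 1 + O(c)$, and
$$\frac{z(u)}{z_0} = \frac 1{1-x_1u} +
\sum_{l \ge 2} \frac{c_l(x_l-x_1)u}{(1-x_1u)(1-x_lu)} + O(c^2).$$
Inverting this and comparing with (\ref{cf}), we find
$$x = x_1 + O(c), \qquad y(u) = \sum_{l \ge 2}\frac{c_l(x_l-x_1)^2}{1-x_lu} + O(c^2).$$
So $f$ has no terms of degree less than $i$ in $c_2,\dots,c_k$, and its part of degree $i$ is
$$\varphi = \sum_{b=0}^\nu x_1^b\,
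g_b\big(c_2(x_2-x_1)^2,\dots,c_k(x_k-x_1)^2,x_2,\dots,x_k\big).$$
As a polynomial in $x_1$, this has degree $\nu + 2i$ and leading coefficient $g_\nu$.
In particular $\varphi \ne 0$. Restoring $c_1$, we have
$$f = c_1^{j-i}\varphi + (\mbox{terms of lower degree in}\ c_1).$$
Hence $s = j-i$, which is (d), and $\nu + 2i \le ds$.

The substitution $c_l \mapsto c_l(x_l-x_1)^2$ does not change degrees in $c_2$.
So by the symmetry of $f$,
$$\deg_{c_2} g_b \le \deg_{c_2}\varphi \le \deg_{c_2} f = \deg_{c_1} f = s$$
for all $b$. This proves (e). \qed

\medskip

\noindent {\bf Key Point:} The spaces $W(j,t)$ are $G$-invariant. This follows from (d)
if $k \ge 2$, and if $k = 1$ each of them is $0$ or $R_j$. Applied to $X'$, this says
that the spaces $W'(j-s,s)$ in (e) are invariant under the full group $G$ acting on $X'$.

\bigskip

The next proposition shows that asymptotically nothing is lost in (e).

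\begin{proposition}\label{count}
There is a constant $\kappa$, depending only on $k$ and $d$, such that for all $j$ and $t$:
$$\sum_{\substack{\mu \in \Lambda(j,t) \\ q_1,\dots,q_k \ge \kappa}} N(\mu)
\ \le\ \dim W(j,t) \ \le \sum_{\mu \in \Lambda(j,t)} N(\mu).$$
\end{proposition}

{\bf Proof:} If $k = 1$, then $\dim W(j,t)$ is $dj+1$ for $j \le t$ and $0$ for $j > t$.
If $k \ge 2$, then (d) and (e) give
$$\dim W(j,t) \le \sum_{j/k \le s \le \min(j,t)} \big(ds-2(j-s)+1\big)\dim W'(j-s,s),$$
and the upper bound follows by induction on $k$.

\medskip

For the lower bound we construct sections. Let $V_n$ be the space of polynomials in one
variable of degree at most $n$. For $1 \le i \le k$, let $P_i$ be the space of symmetric
polynomials in $x_1,\dots,x_i$ of degree at most $w_i$ in each variable. Given $p \in P_i$, put
$$\Phi_p = p\prod_{1 \le l < l' \le i}(x_l-x_{l'})^2, \qquad
\Delta_p = \frac 1{i!}\sum_{l_1,\dots,l_i=1}^k c_{l_1}\cdots c_{l_i}\,
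\Phi_p(x_{l_1},\dots,x_{l_i}).$$
Since $\Phi_p$ has degree at most $d$ in each variable, $\Delta_p$ lies in $R_i$.
(The $i \times i$ Hankel minors are of this form.) Terms with a repeated index vanish,
so $\Delta_p \in W(i,1)$.

Fix $\mu \in \Lambda(j,t)$, and consider products having $q_i$ factors $\Delta_p$ with
$p \in P_i$, for each $i$. They lie in $W(j,t)$. They involve no monomial in the $c_l$ which is
lexicographically larger than $c^\mu$. The coefficient of $c^\mu$ is the product of the
chosen polynomials $p$, times a nonzero polynomial depending only on $\mu$.
Forms with different leading monomials in the $c_l$ are linearly independent. So it is enough
to show that, when all $q_i$ are large, the span of the products of the $p$'s is
\begin{equation}\label{prod}
P_1^{q_1}\cdots P_k^{q_k} = V_{n_1(\mu)} \otimes \dots \otimes V_{n_k(\mu)}.
\end{equation}

This is clear for $k = 1$. For $2 \le i \le k$, separating the variable $x_1$ gives an inclusion
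$P_i \subset V_{w_i} \otimes P'_{i-1}$, and hence a map of bundles on $\proj^1$:
$$P_i \otimes \cO \rightarrow P'_{i-1} \otimes \cO(w_i).$$
This map is surjective at every point, because the tensors $v^{\otimes (i-1)}$, with
$v \in H^0(\proj^1,\cO(w_i))$ not vanishing at that point, span $P'_{i-1}$.
By Serre vanishing for its kernel,
$$V_n \cdot P_i = V_{n+w_i} \otimes P'_{i-1} \quad \mbox{for all large}\ n.$$
Start from $P_1^{q_1} = V_{dq_1}$, with $q_1$ large, and multiply by the other factors
one at a time. The result is
$$P_1^{q_1}\cdots P_k^{q_k} = V_{n_1(\mu)} \otimes (P'_1)^{q_2}\cdots(P'_{k-1})^{q_k},$$
and (\ref{prod}) follows by induction. \qed

\section{K-Polystability.}
We first recall the general results to be used. If $F$ is a prime divisor over a variety $V$,
then $A_V(F)$ denotes its log discrepancy. For a section $f$ of a line bundle,
$\ord_F(f)$ is the order of its pull-back along $F$.

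\begin{definition}[\cite{FO}, \cite{BJ}]
Let $V$ be a klt Fano variety. For sufficiently divisible $m$, set
$$S_m(F) = \frac 1{m\,h^0(V,-mK_V)}\ \max_{\mathcal B} \sum_{f \in \mathcal B}\ord_F(f),$$
where $\mathcal B$ runs over the bases of $H^0(V,-mK_V)$. These numbers converge as
$m \rightarrow \infty$, and their limit is the {\bf expected vanishing order} $S_V(F)$.
\end{definition}

\noindent {\bf Equivariant Criterion} (\cite{Zhu}, Corollary 4.14){\bf :}
{\it Let a reductive group act on a klt Fano variety $V$. If $A_V(F) > S_V(F)$ for every
invariant prime divisor $F$ over $V$, then $V$ is K-polystable.}

\medskip

\noindent {\bf Connectedness Theorem} (\cite{A}, Theorem 6.6){\bf :}
{\it Let $(V,D)$ be a projective log canonical pair which is not klt, with $-(K_V+D)$ ample.
Then there is a log canonical center which is contained in all the others.}

\medskip

\noindent {\bf Inversion of Adjunction} (\cite{KM}, Theorem 5.50){\bf :}
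{\it Let $T$ be a normal Cartier divisor on a normal variety $V$. Let $D$ be an effective
$\rational$-divisor having no component in common with $T$, with $K_V+T+D$ being $\rational$-Cartier.
If $(T,D|_T)$ is klt, then $(V,T+D)$ is plt near $T$.}

\medskip

In the last situation, no component of $\lfloor D \rfloor$ meets $T$, so for every
$\theta < 1$ all log discrepancies of $(V,\theta T + D)$ are positive near $T$.

A basis of a finite-dimensional vector space is {\it compatible} with a filtration if each
step of the filtration is spanned by basis elements. Any two filtrations have a common
compatible basis (\cite{AZ}, Lemma 3.1).

\bigskip

Now let $X = \Sigma_{k,d}$ be as in \S 2.

\begin{definition}
A {\bf weighted series} on $X$ is a finite formal sum
$$\cW = \sum_\iota \gamma_\iota W(j_\iota,t_\iota)$$
with rational coefficients $\gamma_\iota \ge 0$. Its degree is
$\deg \cW = \sum \gamma_\iota\, j_\iota \dim W(j_\iota,t_\iota)$.
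A {\bf basis divisor} of $\cW$ is a $\rational$-divisor
$$D = \sum_\iota \gamma_\iota \sum_{f \in \mathcal B_\iota} \dv(f)
\ \sim_\rational\ (\deg \cW)H,$$
where $\mathcal B_\iota$ is a basis of $W(j_\iota,t_\iota)$.
We let $\ord_F(\cW)$ be the maximum of $\ord_F(D)$ over all basis divisors.
\end{definition}

\noindent Note: The maximum is attained whenever the bases are compatible with the
filtration by $\ord_F$.

\begin{definition}
We say that $\cW$ is {\bf klt} if $A_X(F) > \ord_F(\cW)$ for every prime divisor $F$ over $X$.
It is {\bf klt along $C$} if this holds for every $F$ whose center contains $C$.
\end{definition}

If $k = 1$, then $C = X$ and the second condition is vacuous. If $X$ is a point, so is the first.

\begin{lemma}\label{global}
If $\cW$ is klt along $C$ and $\deg \cW < a$, then $\cW$ is klt.
\end{lemma}

{\bf Proof:} Suppose $\cW$ is not klt. Its basis divisors form a bounded family, so their
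log canonical thresholds take finitely many values. Let $\lambda \le 1$ be the smallest. Then
$$A_X(F) \ge \lambda \ord_F(\cW)$$
for all $F$, and equality holds for some $F$. Call such divisors {\it extremal}, and
choose an extremal $F$ whose center $Z$ has the least possible dimension.

Let $g \in G$. By the key point of \S 2, the divisor $gF$ is also extremal. Choose a basis
divisor $D$ using bases compatible with both $\ord_F$ and $\ord_{gF}$. Then $(X,\lambda D)$ is
log canonical, and both $Z$ and $gZ$ are log canonical centers of it. Moreover,
$$-(K_X + \lambda D) \sim_\rational (a - \lambda \deg \cW)H$$
is ample. By the connectedness theorem there is a log canonical center
$Z_0 \subset Z \cap gZ$. It is the center of a divisor $F_0$ with
$$A_X(F_0) = \lambda\ord_{F_0}(D) \le \lambda\ord_{F_0}(\cW),$$
so $F_0$ is extremal. By the choice of $Z$ we get $Z_0 = Z$, and therefore $gZ = Z$.

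Thus $Z$ is $G$-invariant. Since $C$ is the only closed orbit in $\proj^d$, we have
$C \subset Z$. But $A_X(F) \le \ord_F(\cW)$, so $\cW$ is not klt along $C$. \qed

\begin{definition}
If $k \ge 2$, the {\bf derived series} $\cW'$ is the weighted series on $X'$ obtained from
$\cW$ by replacing each $W(j,t)$ with
$$\sum_{j/k \le s \le \min(j,t)} \big(ds - 2(j-s) + 1\big)\, W'(j-s,s).$$
\end{definition}

The coefficients are positive because $j - s \le (k-1)s$ and $d \ge 2k-2$.

\begin{lemma}\label{local}
If $\cW'$ is klt and $\deg \cW' < a'$, then $\cW$ is klt along $C$.
\end{lemma}

{\bf Proof:} Given a nonzero $f \in W(j,t)$, let $i = \ord_E(f)$, and let $x^bg_f$ be the
term of lowest degree in $x$ of the initial form of $f$. Ordering the pairs $(i,b)$
lexicographically gives a filtration of $W(j,t)$. Put $s = j-i$. By (d) and (e), the graded
piece with index $(i,b)$ vanishes unless
$$j/k \le s \le \min(j,t) \quad \mbox{and} \quad 0 \le b \le ds - 2(j-s),$$
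and $f \mapsto g_f$ embeds it in $W'(j-s,s)$. So as $f$ runs over the elements of index $(i,b)$
in a compatible basis, the $g_f$ form part of a basis of $W'(j-s,s)$.

Now let $F$ be a divisor whose center contains $C$. Choose a basis divisor $D$ of $\cW$ using
bases compatible both with this filtration and with $\ord_F$. Let
$E_0 = \{0\} \times X' \subset E$, and write
$$\pi^*D = \alpha E + \Gamma, \qquad \Gamma|_E = \beta E_0 + \Gamma_1,$$
where $\Gamma$ does not contain $E$ and $\Gamma_1$ does not contain $E_0$. Both are effective
and $\rational$-Cartier. A basis element $f$ of index $(i,b)$, taken with weight $\gamma$,
contributes $\gamma i$ to $\alpha$ and $\gamma \dv(g_f)$ to $\Gamma_1|_{E_0}$.
By the previous paragraph,
$$\alpha \le \deg \cW' < a' \qquad \mbox{and} \qquad \Gamma_1|_{E_0} \le D'$$
for some basis divisor $D'$ of $\cW'$.

So $(E_0,\Gamma_1|_{E_0})$ is klt. By inversion of adjunction, $(E,\Gamma_1)$ is klt near $E_0$.
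Since $E$ is proper over $\aff^1$, there is a nonempty open set
$\Omega \subset \aff^1 - \{0\}$ such that $(E,\Gamma|_E)$ is klt on $\Omega \times X'$.
By (c),
$$\pi^*(K_X + D) = K_{\widetilde U} + (1 - a' + \alpha)E + \Gamma,$$
and the coefficient of $E$ is less than $1$. A second application of inversion of adjunction
shows that all log discrepancies of this pair are positive near $\Omega \times X'$.

The map $\pi$ is proper, so $(X,D)$ is klt on a neighborhood of
$\Omega \times \{0\} \subset C$. The center of $F$ meets this neighborhood, and hence
$A_X(F) > \ord_F(D) = \ord_F(\cW)$. \qed

\bigskip

For $0 \le i \le k-1$, let $\cW^{(i)}$ be the $i$-th derived series of $\cW$. It lives on
$\Sigma_{k-i,d-2i}$. Put $a_i = a(k-i,d-2i)$.

\begin{corollary}\label{iterate}
If $\deg \cW^{(i)} < a_i$ for $1 \le i \le k-1$, then $\cW$ is klt along $C$.
\end{corollary}

{\bf Proof:} We use induction on $k$, the case $k = 1$ being vacuous. By induction $\cW'$ is
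klt along $C'$. So it is klt by Lemma~\ref{global} applied to $X'$, and
Lemma~\ref{local} applies. \qed

\bigskip

\noindent {\bf Passage to the Limit:} Suppose $k \ge 2$, and fix a rational number $\tau$ with
$a/k < \tau \le a$. The real shapes with $|\mu| = a$ and $\mu_1 \le \tau$ form a polytope
$\Pi$ of dimension $k-1$. Let $\rho = n_1n_2\cdots n_k$, where the factor $n_k$ is omitted if
$e = 0$, since it is then identically zero. The function $\rho$ is positive on the interior of $\Pi$.
We write $\langle\,\cdot\,\rangle$ for the average over $\Pi$ with respect to $\rho\,d\mu$.
For sufficiently divisible $m$, put
$$\cW_m = \frac 1{m \dim W(ma,m\tau)}\ W(ma,m\tau).$$

\begin{proposition}\label{crit}
Suppose that
$$(*) \qquad \langle \mu_{i+1} + \dots + \mu_k \rangle < a_i
\quad \mbox{for}\ \ 1 \le i \le k-1.$$
Then there is an $\epsilon > 0$ such that, for all large and sufficiently divisible $m$ and
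all $G$-invariant prime divisors $F$ over $X$:
$$A_X(F) > (1+\epsilon)\ord_F(\cW_m).$$
\end{proposition}

{\bf Proof:} The $i$-th derived series of $W(j,t)$ is a sum of terms
$$\prod_{l=1}^i\big(w_l\mu_l - 2(j - \mu_1 - \dots - \mu_l) + 1\big)\cdot
W^{(i)}(j - \mu_1 - \dots - \mu_i,\ \mu_i),$$
indexed by distinct sequences $t \ge \mu_1 \ge \dots \ge \mu_i$. Apply the upper bound of
Proposition~\ref{count} on $\Sigma_{k-i,d-2i}$ to each term. This gives
$$\deg \cW_m^{(i)} \le \frac 1{m\dim W(ma,m\tau)}
\sum_{\mu \in \Lambda(ma,m\tau)} (\mu_{i+1} + \dots + \mu_k)N(\mu).$$
The set $\Lambda(ma,m\tau)$ consists of the lattice points of $m\Pi$, and the top degree part
of $N$ is $\rho$. Only $O(m^{k-2})$ of these points have some $q_l < \kappa$. So by
Proposition~\ref{count} on $X$, the ratio of $\dim W(ma,m\tau)$ to $\sum N(\mu)$ tends to $1$.
Comparing Riemann sums, we get
$$\limsup_{m \rightarrow \infty}\ \deg \cW_m^{(i)} \le \langle \mu_{i+1} + \dots + \mu_k\rangle.$$
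By $(*)$, there is a rational $\epsilon > 0$ such that Corollary~\ref{iterate} applies to
$(1+\epsilon)\cW_m$ for all large $m$. Finally, the center of a $G$-invariant divisor is
$G$-invariant, so it contains $C$. \qed

\bigskip

{\bf Proof of Theorem~\ref{main1}:} If $k = 1$, then $X = \proj^1$. So assume $k \ge 2$, and take
$\tau = a$. By (a) and projective normality,
$$W(ma,ma) = R_{ma} = H^0(X,-mK_X)$$
for sufficiently divisible $m$, and therefore $\ord_F(\cW_m) = S_m(F)$.
In the interior of $\Pi$ the $\mu_l$ are strictly decreasing, so
\begin{equation}\label{average}
\mu_{i+1} + \dots + \mu_k < \frac{k-i}k\,|\mu| = \frac{2(k-i)}e = a_i.
\end{equation}
Thus $(*)$ holds. By Proposition~\ref{crit}, every $G$-invariant $F$ satisfies
$$S_X(F) \le \frac{A_X(F)}{1+\epsilon} < A_X(F),$$
and the equivariant criterion finishes the proof. \qed

\bigskip

For Theorem~\ref{main2} we will take $X = \proj^n$ and $\tau = 3$. If $n$ is even, then
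$e = 0$ and (\ref{average}) is not available. The following estimate replaces it.

\begin{lemma}\label{even}
Let $d = 2r \ge 4$, $k = r+1$ and $\tau = 3$. Then $\langle \mu_{r+1}\rangle < 1$.
\end{lemma}

{\bf Proof:} Here $a = 2r+1$. Write $s = \mu_{r+1}$ and $q_0 = 3 - \mu_1$, and put
$$\delta(s) = 2r+1-(r+1)s, \qquad \sigma(s) = r-1+s, \qquad s_0 = \frac{2r+1}{r+1}.$$
On $\Pi$ we have $0 \le s \le s_0$. The slice $\Pi_s$ on which $s$ is fixed is given by
$q_0,\dots,q_r \ge 0$ and
$$\sum_{l=0}^r q_l = 3-s, \qquad \sum_{l=0}^r lq_l = \delta(s).$$
These two equations are equivalent to
$$\sum_{l=0}^{r-1}(r-l)q_l = \sigma(s), \qquad \sum_{l=0}^r (r+1-l)q_l = r+2.$$
We use $q_0,\dots,q_{r-1}$ as affine coordinates on $\Pi$. The distribution of $s$ has density
proportional to
$$\psi(s) = \int_{\Pi_s} n_1\cdots n_r, \qquad \mbox{where}\ \ n_i = 2\sum_{l=i}^r (r+1-l)q_l.$$
On $[0,s_0)$, the function $\psi$ is positive, continuous and piecewise polynomial.

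By the Cauchy--Schwarz inequality, $\sum_{l=0}^r l^2q_l \ge \delta(s)^2/(3-s)$ on $\Pi_s$. Hence
$$\sum_{i=1}^r n_i = 2\sum_{l=0}^r l(r+1-l)q_l \le \frac{2(r+2)\delta(s)}{3-s},$$
and comparing arithmetic and harmonic means,
$$\sum_{i=1}^r \frac{2(r+2)}{n_i} \ge \eta(s) := \frac{r^2(3-s)}{\delta(s)}.$$

Let $0 \le s_1 < s < s_0$ and $\lambda = \sigma(s_1)/\sigma(s) < 1$. Multiply
$q_0,\dots,q_{r-1}$ by $\lambda$. This replaces $q_r$ with $\lambda q_r + (1-\lambda)(r+2)$,
so it maps $\Pi_s$ into $\Pi_{s_1}$. It multiplies the volume of the slice by $\lambda^{r-1}$,
and it replaces $n_i$ with $\lambda n_i + 2(1-\lambda)(r+2)$. Therefore
$$\psi(s_1) \ge \lambda^{2r-1}\big(1 + (\lambda^{-1}-1)\eta(s)\big)\psi(s).$$
Letting $s_1$ tend to $s$, we obtain at all but finitely many points
$$(\log \psi)'(s) \le \frac{2r-1-\eta(s)}{\sigma(s)}
= \frac{r^2-1-(r^2+r-1)s}{\delta(s)\sigma(s)}
\le \frac{(r^2+r-1)(1-s)}{\delta(s)\sigma(s)}.$$

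Now $(\delta\sigma)(1+u) = r^2 - r^2u - (r+1)u^2$. So for $0 \le u < s_0-1$ we have
$0 < (\delta\sigma)(1+u) \le (\delta\sigma)(1-u)$, and consequently
$$(\log\psi)'(1+u) + (\log\psi)'(1-u) \le 0.$$
Integrating gives $\psi(1+u) \le \psi(1-u)$ in this range. Since $s_0 < 2$, it follows that
$$\int_0^{s_0}(s-1)\psi(s)\,ds \le \int_0^{2-s_0}(s-1)\psi(s)\,ds < 0,$$
as required. \qed

\bigskip

{\bf Proof of Theorem~\ref{main2}:} Write $H$ and $E$ for the hyperplane class and the
exceptional divisor on $Y$. We need the following description of Thaddeus' spaces \cite{T}
in genus zero; see \cite{B2}, \S 2, properties (g) and (i) and the closing note, for a
divisor of degree $n+2$. For each integer $l$ with $1 \le l \le (n-1)/2$, there is a smooth
projective variety $Y_l$, isomorphic to $Y = Y_1$ in codimension one, whose nef cone is spanned
by the semiample classes
$$lH - (l-1)E \quad \mbox{and} \quad (l+1)H - lE.$$
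If $l \ge 2$, the first of these classes defines a small contraction.

Take $l = \lfloor (n+1)/3 \rfloor$. The class $-K_Y = (n+1)H - (n-2)E$ is ample on $Y_l$ if
$n \not\equiv 2 \pmod 3$. Otherwise $l \ge 2$, and it equals $3(lH-(l-1)E)$. So $M_n$ is either
$Y_l$ or a small crepant contraction of $Y_l$. In both cases $M_n$ is a klt Fano variety,
isomorphic to $Y$ in codimension one, and $G$ acts on it.

Now let $X = \proj^n = \Sigma_{k,n}$ with $k = \lfloor n/2 \rfloor + 1$, so that $a = n+1$, and let
$\tau = 3$. By (d),
$$H^0(M_n,-mK_{M_n}) = H^0(Y,-mK_Y) = W(ma,3m).$$
A nonzero element $f$ of this space is a single rational pluri-anticanonical form, which we may
view on either $M_n$ or $X$. So the pairs $(M_n,\frac 1m \dv f)$ and $(X,\frac 1m \dv f)$ have the
same log discrepancies. Averaging over a basis and then optimizing over bases gives
\begin{equation}\label{crepant}
A_{M_n}(F) - S_m(F) = A_X(F) - \ord_F(\cW_m)
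\end{equation}
for every $F$, where $S_m$ is computed on $M_n$.

Next we check $(*)$. If $n$ is odd, then $e = 1$ and (\ref{average}) applies. If $n = 2r$, then
$a_i = a - 2i$, so $(*)$ asks that $\langle \mu_1 + \dots + \mu_i\rangle > 2i$ for $1 \le i \le r$.
Since the $\mu_l$ are decreasing, Lemma~\ref{even} gives
$$\langle \mu_1 + \dots + \mu_i \rangle \ge \frac ir \langle \mu_1 + \dots + \mu_r\rangle
= \frac ir\big(2r+1 - \langle\mu_{r+1}\rangle\big) > 2i.$$

So Proposition~\ref{crit} applies for every $n \ge 3$. Letting $m \rightarrow \infty$ in
(\ref{crepant}), we find
$$A_{M_n}(F) - S_{M_n}(F) \ge \frac\epsilon{1+\epsilon}A_X(F) > 0$$
for every $G$-invariant $F$. By the equivariant criterion, $M_n$ is K-polystable. \qed

\bigskip

\noindent {\bf Final Remark:} The proof of Theorem~\ref{main1} also gives a statement at finite
level. For large and sufficiently divisible $m$, the series $\cW_m$ is klt along $C$ and has
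degree exactly $a$. So Lemma~\ref{global} applies to $\theta\cW_m$ for every rational
$0 < \theta < 1$. It follows that on $X = \Sigma_{k,d}$, for {\it every} basis
$f_1,\dots,f_N$ of $H^0(X,-mK_X)$, the pair $\big(X,\frac 1{mN}\sum \dv(f_i)\big)$ is log canonical.

\end{document}
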